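\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Core}{\mathcal C}
\newcommand{\1}{\mathds{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{definition}[example]{Definition}
\newtheorem{theorem}[example]{Theorem}
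\newtheorem{lemma}[example]{Lemma}

\title[Dirichlet forms under almost order isomorphisms]{Sharp rigidity of Dirichlet forms under almost order isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenz, Schmidt and Wirth proved that an order isomorphism intertwining two irreducible quasi-regular Dirichlet forms induces a quasi-homeomorphism. For strongly local forms, under mild assumptions, this map is an isometry of the intrinsic metrics. We determine how far the operator may be from an order isomorphism. Both conclusions hold for every intertwining isomorphism, positive or not, that distorts a single quasi-continuous order interval by a factor less than $2$. If the isomorphism preserves positivity, a factor less than $3$ on an order interval with endpoints in the form domain suffices. Irreducibility is not needed. Both constants are optimal for both conclusions, already for finite metric graphs.
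\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The heat semigroups of two isospectral spaces are intertwined by a unitary operator. By the counterexamples to the question of Kac \cite{Kac66}, such as those of Gordon, Webb and Wolpert \cite{GWW}, this does not force the spaces to be isometric. Arendt \cite{Are02} discovered that the answer changes if the intertwining operator is an order isomorphism, that is, if both the operator and its inverse preserve positivity. His theorem for Euclidean domains was extended to manifolds in \cite{ABE12}.

For general Dirichlet spaces the problem was treated by Lenz, Schmidt and Wirth \cite{LSW}. Their central result says that an order isomorphism intertwining two irreducible quasi-regular Dirichlet forms induces a quasi-homeomorphism \cite[Theorem 3.11]{LSW}. For a large class of strongly local forms this map is an isometry \cite[Theorem 5.8]{LSW}. Irreducibility was later removed for unitary order isomorphisms by Dello Schiavo and Wirth \cite{DW}. Li and Lin \cite{LL} factorized such operators into an $h$-transform and a quasi-homeomorphism, and treated non-unitary ones under an absolute continuity condition. On Euclidean domains, Arendt and Kennedy \cite{AK} replaced order isomorphisms by disjointness preserving operators.

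In all these results the operator is a weighted composition operator from the outset, and the task is to show that the underlying map is regular. The operators behind the isospectral drums, in contrast, superimpose several maps. Arendt, ter Elst and Kennedy \cite{AEK} observed that they can even be positive, and proposed to narrow the operator-theoretic gap between the rigidity theorems and the counterexamples.

In this article we locate the border between the two in terms of the distortion of order intervals. Let $Q_i$ be quasi-regular Dirichlet forms on $L^2(X_i,m_i)$, $i\in\{1,2\}$, and let $U$ be a bounded invertible operator intertwining their semigroups. We call a strictly positive, finite, quasi-continuous function $w$ a \emph{gauge} and put $\norm f_w=\norm{f/w}_\infty\in[0,\infty]$. We consider two conditions.
\begin{itemize}
\item[(A)] There are gauges $w_1,w_2$ and $\kappa\in[1,2)$ such that
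\begin{equation}\label{eq:dist}
\kappa^{-1}\norm f_{w_1}\leq\norm{Uf}_{w_2}\leq\norm f_{w_1}\qquad\text{for all }f\in L^2(X_1,m_1).
\end{equation}
\item[(B)] $U$ preserves positivity, and there are a gauge $w_1\in D(Q_1)$ and $\kappa\in[1,3)$ such that $\abs{Uf}\leq Uw_1$ implies $\abs f\leq\kappa w_1$.
\end{itemize}
Order isomorphisms satisfy both with $\kappa=1$. For constant gauges, (A) only asks that $\norm U_{\infty\to\infty}\norm{U^{-1}}_{\infty\to\infty}<2$. The implication in (B) says that $U^{-1}g\geq-sw_1$ whenever $0\leq g\leq Uw_1$, where $s=(\kappa-1)/2$. So (B) allows any $s<1$ where an order isomorphism has $s=0$.

Our main result is that \emph{each of the two conditions implies the topological and the geometric conclusion of \cite{LSW} quoted above, and neither $2$ nor $3$ can be replaced by a larger number.} We now describe the steps.

No point map is available at the start. As a substitute we represent $U$ and $U^{-1}$ by signed kernels that are defined quasi-everywhere and do not charge polar sets (Proposition \ref{kernel}). This is done in Section \ref{sec-almost}.

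In Section \ref{sec-regularity} we treat the topology. The kernels have dominant atoms, and their positions define a quasi-homeomorphism (Theorem \ref{main}). This holds for arbitrary quasi-regular forms, and of the intertwining property it only uses $UD(Q_1)=D(Q_2)$. The model for case (A) is the theorem of Amir \cite{Ami} and Cambern \cite{Cam} that an isomorphism of distortion less than $2$ between spaces of continuous functions yields a homeomorphism. The idea of looking for a dominant atom comes from there.

In Sections \ref{sec-BD} and \ref{sec-local} we turn to the geometry. An approximate hypothesis would seem to give only an approximate isometry, and indeed the reference measure is no longer determined (Example \ref{ex-interval}). The metric, however, is determined exactly. By testing the intertwining relation on rapidly oscillating functions we show that the densities of the strongly local energy measures agree (Theorem \ref{densities}). For forms without jumps we then prove that the local spaces correspond to each other (Theorem \ref{local}). Together these results give the isometry, under the same assumptions on the spaces as in \cite{LSW} apart from irreducibility (Theorem \ref{isometry}).

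Section \ref{sec-optimal} shows that the constants are optimal (Theorem \ref{optimal}). For the constant $2$ a known transplantation suffices \cite{BSS,LPP}. For the constant $3$ we construct a family of isospectral metric graphs. We also show that closeness to an order isomorphism in the operator norm of $L^2$ is not sufficient, however small the distance (Example \ref{ex-L2}).

\section{Almost order isomorphisms between \texorpdfstring{$L^2$}{L2}-spaces}\label{sec-almost}

In this section we introduce our class of operators and represent them by kernels.

\medskip

Throughout, $X,X_1,X_2$ are Polish spaces with $\sigma$-finite Borel measures $m,m_1,m_2$ of full support, and $Q,Q_1,Q_2$ are quasi-regular symmetric Dirichlet forms on the corresponding real $L^2$-spaces. The associated nonnegative operators are $L,L_1,L_2$. We write $\norm f_Q^2=Q(f)+\norm f_2^2$ and $D_b(Q)=D(Q)\cap L^\infty$. Recall that $D_b(Q)$ is an algebra with $Q(fg)^{1/2}\leq\norm f_\infty Q(g)^{1/2}+\norm g_\infty Q(f)^{1/2}$. In particular, $fF(g)\in D_b(Q)$ if $f\in D_b(Q)$, $g\in D(Q)$ and $F$ is bounded and Lipschitz. Moreover, $Q(f\wedge g)+Q(f\vee g)\leq Q(f)+Q(g)$.

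As in \cite{LSW}, $D(Q)_G$ consists of the elements of $D(Q)$ that vanish a.e.\ outside some closed subset of $G$. An ascending sequence of sets $(G_k)$ is a \emph{nest} if $\bigcup_kD(Q)_{G_k}$ is dense in $D(Q)$. A \emph{quasi-homeomorphism} maps the members of some nest of closed sets homeomorphically onto the members of another such nest. Polar sets, quasi-open sets, quasi-continuity and q.e.\ have their usual meaning. Elements of $D(Q)$ are always represented by quasi-continuous Borel versions, and gauges by Borel versions with values in $(0,\infty)$. We use the following standard facts, see \cite[Chapter 2]{FOT} and \cite[Chapter III]{MR}.

\begin{itemize}
\item[(Q1)] Given countably many polar sets, quasi-open sets and quasi-continuous functions, there is a nest of compact sets which avoid the polar sets, in which the quasi-open sets are relatively open, and on which the functions are continuous. In particular, quasi-open sets are stable under countable unions, finite intersections and changes by polar sets.
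\item[(Q2)] An inequality between quasi-continuous functions that holds a.e.\ on an open set holds q.e.\ on that set.
\item[(Q3)] A convergent sequence in $D(Q)$ has a subsequence converging q.e.\ to the same limit. By Mazur's lemma this has the following consequence. If $(f_j)$ is bounded in $D(Q)$, converges to $f$ in $L^2$ and converges q.e., then the pointwise limit is $f$ q.e.
\item[(Q4)] A Borel set is polar if it is null for every finite measure that charges no polar set.
\item[(Q5)] Every quasi-regular form is the image of a regular form under a measure preserving quasi-homeomorphism, which preserves all the above notions \cite{CMR}.
\end{itemize}

By (Q5) we may and will assume in the proofs of Sections \ref{sec-almost}--\ref{sec-local} that the forms are regular. We then write $\Core=D(Q)\cap C_c(X)$, and similarly $\Core_1,\Core_2$. The next two lemmas are of a standard nature.

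\begin{lemma}[Approximation from below]\label{approx}
Let $w$ be a gauge and $G$ quasi-open. There are $u_n\in D_b(Q)$ with $0\leq u_n\nearrow w\1_G$ q.e.\ and $u_1>0$ q.e.\ on $G$. In particular, $D_b(Q)$ contains a gauge.
\end{lemma}
\begin{proof}
Choose open sets $O_k$ such that $G\cup O_k$ is open, $w$ is continuous on $X\setminus O_k$, and the $1$-equilibrium potentials $e_k$ of $O_k$ tend to $0$ q.e. The function that equals $w\1_G$ off $O_k$ and $\infty$ on $O_k$ is lower semicontinuous. Hence it is the supremum of countably many nonnegative $g\in\Core$. We have $0\leq e_k\leq1$, and $e_k=1$ q.e.\ on $O_k$. So the products $(1-e_k)g$ form a countable family $v_1,v_2,\dots$ in $D_b(Q)$ with supremum $w\1_G$ q.e. Put $v_0=\sum_{n\geq1}2^{-n}(1+\norm{v_n}_Q+\norm{v_n}_\infty)^{-1}v_n$ and $u_n=v_0\vee\dots\vee v_n$.
\end{proof}

\begin{lemma}[Nests]\label{nests}
\begin{itemize}
\item[(a)] An ascending sequence of quasi-open sets that covers $X$ up to a polar set is a nest.
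\item[(b)] For every nest $(F_k)$ there is a sequence $(G_k)$ as in (a) with $G_k\subset F_k$.
\item[(c)] If $(F_k)$ is a nest and $0\leq f\in D(Q)$, there are bounded $f_j\in\bigcup_kD(Q)_{F_k}$ with $0\leq f_j\leq f$ and $\limsup_jQ(f_j)\leq2Q(f)$ that converge to $f$ in $L^2$ and q.e.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Apply (Q1) to the given sets and the complement of their union. By compactness, each member of the resulting nest lies in one of the given sets.

(c) Take bounded $g_j\in\bigcup_kD(Q)_{F_k}$ converging to $f$ in $D(Q)$ and q.e., and let $f_j=g_j^+\wedge f$.

(b) Apply (c) to a gauge $f$. The union of the sets $\{f_j>0\}$ over all $j$ with $f_j\in D(Q)_{F_k}$ is quasi-open. By (Q2) it lies in $F_k$ up to a polar set. Let $G_k$ be its intersection with $F_k$.
\end{proof}

\begin{definition}
A bounded invertible operator $U\colon L^2(X_1,m_1)\lra L^2(X_2,m_2)$ with $UD(Q_1)=D(Q_2)$ is an \emph{almost order isomorphism} if it satisfies (A) or (B). It is \emph{intertwining} if $Ue^{-tL_1}=e^{-tL_2}U$ for all $t\geq0$.
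\end{definition}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] Every bounded invertible intertwining operator $U$ satisfies $UD(Q_1)=D(Q_2)$.
\item[(b)] Every intertwining order isomorphism satisfies (B) with $\kappa=1$.
\item[(c)] If an almost order isomorphism satisfies (B), then $w_2=Uw_1$ is a gauge and \eqref{eq:dist} holds.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The operator intertwines the spectral projections of $L_1$ and $L_2$, and hence $L_1^{1/2}$ and $L_2^{1/2}$.

(b) Any gauge $w_1\in D(Q_1)$ will do.

(c) Let $g\in D(Q_2)$ be a gauge. The sets $\{w_1>1/k\}$ form a nest. Thus $U^{-1}g$ is a limit in $D(Q_1)$ of functions $f_j$ with $\abs{f_j}\leq c_jw_1$. By the closed graph theorem, $Uf_j\to g$ in $D(Q_2)$. As $\abs{Uf_j}\leq c_jw_2$ q.e., we get $g=0$ q.e.\ on $\{w_2=0\}$. So this set is polar. The two inequalities in \eqref{eq:dist} follow directly from (B).
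\end{proof}

A \emph{kernel} from $X_2$ to $X_1$ is a family $K=(K_y)_{y\in X_2}$ of finite signed Borel measures on $X_1$ that is Borel measurable in $y$. We write $Kf(y)=\int f\,dK_y$, and $\norm{K_y}$ for the total variation.

\begin{proposition}[Kernel representation]\label{kernel}
Let $S\colon L^2(X_1,m_1)\lra L^2(X_2,m_2)$ be a bounded operator with $SD(Q_1)\subset D(Q_2)$. Suppose that $\norm{Sf}_{w_2}\leq c\norm f_{w_1}$ for all $f$, where $w_1,w_2$ are gauges. Then there is a kernel $K$ with $\norm{K_y}\leq c$ and the following properties.
\begin{itemize}
\item[(a)] If $N$ is a polar Borel set, then $\abs{K_y}(N)=0$ for q.e.\ $y$. If $m_1(N)=0$, this holds for a.e.\ $y$.
\item[(b)] If $f\in L^2(X_1,m_1)$ and $\norm f_{w_1}<\infty$, then $Sf=w_2K(f/w_1)$ a.e. If moreover $f\in D(Q_1)$, this holds q.e.
\end{itemize}
If $S$ preserves positivity, then $K_y\geq0$ for q.e.\ $y$.
\end{proposition}
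\begin{proof}
By the closed graph theorem, $S$ is bounded between the form domains. Choose gauges $u_n\in D_b(Q_1)$ with $u_n\nearrow w_1$ q.e., and let $u$ be one of them. For $g\in\Core_1$ we have $\abs{S(ug)}\leq c\norm g_\infty w_2$ q.e. Apply the Riesz representation theorem on a countable, uniformly dense $\mathbb Q$-subspace of $\Core_1$. This gives a kernel $\nu$ with $\norm{\nu_y}\leq c$ such that
\begin{equation}\label{eq:nu}
S(ug)=w_2\,\nu g\qquad\text{q.e.}
\end{equation}
for all $g$ in the subspace, and then by uniform approximation for each $g\in\Core_1$. If $S$ preserves positivity, then $\nu_y\geq0$ for q.e.\ $y$.

We first prove (a) for $\nu$. Let $C$ be compact and polar. Choose $\chi_j,\zeta_l\in\Core_1$ between $\1_C$ and $1$ with $\chi_j\to\1_C$ pointwise and $\norm{\zeta_l}_{Q_1}\to0$, see \cite[Lemma 2.2.7]{FOT}. For fixed $j$ the functions $\chi_j\wedge\zeta_l$ tend weakly to $0$ in $D(Q_1)$. So some convex combination $g_j$ of them has form norm at most $1$, and $\1_C\leq g_j\leq\chi_j$. The sequence $(ug_j)$ is bounded in $D(Q_1)$ and tends to $0$ in $L^2$. Hence \eqref{eq:nu} and (Q3) give $\nu_y(C)=0$ for q.e.\ $y$.

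Now let $N$ be a polar Borel set and $\mu$ a finite measure on $X_2$ charging no polar set. The finite measure $\int\abs{\nu_y}\,d\mu(y)$ is inner regular. Thus there are compact $C_j\subset N$ with $\nu_y(N)=\lim_j\nu_y(C_j)=0$ for $\mu$-a.e.\ $y$. By (Q4), $\nu_y(N)=0$ for q.e.\ $y$. Applying this to the intersections of $N$ with the members of a countable generating algebra, we get $\abs{\nu_y}(N)=0$ for q.e.\ $y$. For null sets the same argument works with $g_j=\chi_j$ and a finite measure $\mu$ equivalent to $m_2$.

Every $g\in D_b(Q_1)$ is the limit, in $D(Q_1)$ and q.e., of a uniformly bounded sequence in $\Core_1$. So (a) and (Q3) extend \eqref{eq:nu} to $D_b(Q_1)$. Let $\nu^n$ be the kernel belonging to $u_n$. Computing $S(u_1u_ng)$ in two ways gives $u_n\nu^1_y=u_1\nu^n_y$ for q.e.\ $y$. By monotone convergence, $K_y=(w_1/u_1)\nu_y^1$ has total variation at most $c$ for q.e.\ $y$. Put $K_y=0$ for the other $y$. Then $K$ satisfies (a), and (b) holds q.e.\ for $f\in u_1D_b(Q_1)$.

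This space contains every $f\in D_b(Q_1)$ that vanishes off $\{u_1>1/k\}$, because then $f=u_1\cdot f/(u_1\vee k^{-1})$. Lemma \ref{nests}, (Q3) and dominated convergence now give (b) for nonnegative $f\in D(Q_1)$, hence for all $f\in D(Q_1)$ with $\norm f_{w_1}<\infty$. Finally, let $f\in L^2$ with $\abs f\leq w_1$. Take $g_n\in D(Q_1)$ converging to $f$ in $L^2$ and a.e. The functions $(g_n\wedge u_n)\vee(-u_n)$ converge to $f$ in the same senses, and (b) follows from (a) and dominated convergence.
\end{proof}

\section{Regularity properties}\label{sec-regularity}

In this section we attach a point map to an almost order isomorphism and show that it is a quasi-homeomorphism (Theorem \ref{main}). The semigroups play no role here.

\medskip

Let $U$ be an almost order isomorphism with gauges $w_1,w_2$ as in \eqref{eq:dist}. Let $K$ and $K'$ be the kernels of $U$ and $U^{-1}$, so that $\norm{K_y}\leq1$ and $\norm{K'_x}\leq\kappa$. Put
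\[
\alpha=\frac1\kappa\quad\text{in case (A)},\qquad\alpha=\frac2{\kappa+1}\quad\text{in case (B)}.
\]
In both cases the bound on $\kappa$ says that $\alpha>1/2$.

\begin{lemma}[Dominant atoms]\label{atoms}
There are Borel sets $Y_i\subset X_i$ with polar complements and a Borel isomorphism $\tau\colon Y_2\lra Y_1$, with inverse $\sigma$, such that the following holds for all $x\in Y_1$ and $y\in Y_2$.
\begin{itemize}
\item[(a)] $K_y$ is carried by $Y_1$ and $K'_x$ by $Y_2$. The operators $K$ and $K'$ between the spaces $\B_i$ of bounded Borel functions on $Y_i$ are mutually inverse. In case (B), $K_y$ is a probability measure.
\item[(b)] $\abs{K_y(\{\tau y\})}\geq\alpha$ and $\abs{K'_x(\{\sigma x\})}\geq1$.
\item[(c)] If $g\in\B_2$, $0\leq g\leq1$ and $g(\sigma x)=0$, then $\abs{K'g(x)}\leq\alpha^{-1}-1<1$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a gauge $u\in D_b(Q_1)$ with $u\leq w_1$. By Proposition \ref{kernel} we have $K'K(ug/w_1)=ug/w_1$ q.e.\ for each $g\in\Core_1$. Countably many such functions determine a finite measure. Hence
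\begin{equation}\label{eq:inverse}
\int K_y\,dK'_x(y)=\delta_x
\end{equation}
for q.e.\ $x$, and likewise with $K$ and $K'$ interchanged. In case (B) we also have $K_y\geq0$, $K1=1$ and $K'1=1$ q.e., since $w_1\in D(Q_1)$ and $Uw_1=w_2$.

Take polar Borel sets $N_1,N_2$ outside of which all this holds. Add to $N_2$ the polar set of all $y$ with $\abs{K_y}(N_1)>0$, do the same for $N_1$, and repeat countably often. The complements $Y_i$ of the resulting sets satisfy (a).

Let $x\in Y_1$. By \eqref{eq:inverse},
\[
1=\int K_y(\{x\})\,dK'_x(y).
\]
In case (A) we have $\norm{K'_x}\leq1/\alpha$. In case (B) the integrand is nonnegative. Moreover $K'_x$ has total mass $1$, so its positive part has mass at most $(\kappa+1)/2=1/\alpha$. In both cases we can therefore choose $\sigma x\in Y_2$ with $\abs{K_{\sigma x}(\{x\})}\geq\alpha$. As $\alpha>1/2$, each $K_y$ has at most one atom of this size. Thus $\sigma$ is injective.

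Fix $y\in Y_2$ and let $f=K'\1_{\{y\}}$, that is, $f(x)=K'_x(\{y\})$. Then $Kf=\1_{\{y\}}$, and so $s=\sup_{Y_1}\abs f\geq1$. If $\sigma x\neq y$, then
\[
0=\abs{Kf(\sigma x)}\geq\alpha\abs{f(x)}-(1-\alpha)s.
\]
Since $(1-\alpha)/\alpha<1$, there must be a point $x$ with $\sigma x=y$, and $\abs{f(x)}=s\geq1$ at this point. Hence $\sigma$ is bijective, and (b) holds with $\tau=\sigma^{-1}$. The graph of $\sigma$ is the Borel set $\{(x,y)\in Y_1\times Y_2\mid\abs{K_y(\{x\})}\geq\alpha\}$, so $\sigma$ and $\tau$ are Borel.

In case (A), assertion (c) follows from (b) and $\norm{K'_x}\leq1/\alpha$. In case (B), the number $Kf(y)=1$ has the sign of its dominant term $K_y(\{x\})f(x)$. Thus $K'_x(\{\sigma x\})\geq1$. Off $\sigma x$, the positive and the negative part of $K'_x$ then both have mass at most $\alpha^{-1}-1$, which gives (c).
\end{proof}

We call $\tau$ the \emph{transformation} associated with $U$ and the gauges, and we put $a(y)=K_y(\{\tau y\})$. Outside $Y_2$ we extend $\tau$ by a constant.

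\begin{theorem}[The transformation is a quasi-homeomorphism]\label{main}
Let $Q_1,Q_2$ be quasi-regular Dirichlet forms and $U$ an almost order isomorphism. Then $\tau$ is a quasi-homeomorphism. Both $\tau$ and $\tau^{-1}$ preserve null sets, polar sets, quasi-open sets and nests. Moreover, $\alpha\leq\abs a\leq1$ q.e.\ and
\begin{equation}\label{eq:approx}
\Bigl|\frac{Uf}{w_2}-a\cdot\frac f{w_1}\circ\tau\Bigr|\leq(1-\alpha)\norm f_{w_1}
\end{equation}
a.e.\ for all $f\in L^2(X_1,m_1)$ with $\norm f_{w_1}<\infty$. If also $f\in D(Q_1)$, this holds q.e.
\end{theorem}
\begin{proof}
Estimate \eqref{eq:approx} follows from Proposition \ref{kernel}(b) and Lemma \ref{atoms}(b). If $\tau y\in N$, then $\abs{K_y}(N)>0$. So preimages under $\tau$ of polar sets are polar and preimages of null sets are null, by Proposition \ref{kernel}(a). The same applies to $\sigma$.

Let $G\subset X_1$ be quasi-open and take $u_n\nearrow w_1\1_G$ from Lemma \ref{approx}. Choose a countable set $\mathcal G\subset\Core_1$ of functions with values in $[0,1]$ such that every $\1_{\{x\}}$ is the pointwise limit of a sequence in $\mathcal G$. We claim that, up to a polar set,
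\begin{equation}\label{eq:open}
\tau^{-1}(G)=\bigcup_{n\in\IN,\,g\in\mathcal G}\bigl\{\abs{U(u_ng)}>(1-\alpha)w_2\bigr\}.
\end{equation}
Indeed, for q.e.\ $y$ we have $U(u_ng)(y)/w_2(y)=K(u_ng/w_1)(y)$ for all $n$ and $g$. If $\tau y\notin G$, the integrand vanishes at $\tau y$, so this number has modulus at most $1-\alpha$. If $\tau y\in G$, it tends to $a(y)$ when first $n\to\infty$ and then $g\to\1_{\{\tau y\}}$. Since $\abs{a(y)}>1-\alpha$, this proves \eqref{eq:open}.

The right side of \eqref{eq:open} is quasi-open. By Lemma \ref{atoms}(b) and (c), the same argument works for $\sigma$, with $U^{-1}$ and the threshold $\alpha^{-1}-1$. So both maps preserve quasi-open sets. By Lemma \ref{nests}(a) and (b) they preserve nests.

Finally, apply (Q1) to the preimages of a countable base of $X_1$. We obtain a nest of compact sets $C_k\subset Y_2$ on which $\tau$ is continuous. Being injective, $\tau$ maps $C_k$ homeomorphically onto the compact set $\tau(C_k)$. These images form a nest.
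\end{proof}

\begin{remark}
For an intertwining order isomorphism we have $\alpha=1$, and \eqref{eq:approx} shows that $\tau$ is a version of the transformation of \cite{LSW}. Thus the theorem gives the quasi-homeomorphism of \cite[Theorem 3.11]{LSW}, \cite{DW} and \cite{LL}, without assuming irreducibility, unitarity or absolute continuity. Note also that $f\circ\tau$ is quasi-continuous whenever $f$ is, by (Q1).
\end{remark}

\section{The strongly local part of the Beurling-Deny decomposition}\label{sec-BD}

In this section the intertwining property enters. It turns the approximate relation \eqref{eq:approx} into an exact one for the strongly local parts of the forms (Theorem \ref{densities}).

\medskip

We write the Beurling-Deny decomposition as
\[
Q(f)=\Gamma(f)(X)+Q^{(b)}(f),\qquad Q^{(b)}(f)=\int(f(x)-f(x'))^2\,dJ(x,x')+\int f^2\,dk.
\]
The energy measure $\Gamma(f)=\Gamma(f,f)$ charges no polar set, and $\Gamma$ obeys the product and chain rules. Moreover, $\Gamma(f)=\Gamma(g)$ on every quasi-open set on which $f=g$.

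The local space $D(Q)^\bullet_\loc$ consists of the functions that agree with an element of $D(Q)$ on each member of some nest of quasi-open sets. After shrinking the nest, these elements can be taken bounded. Such functions have quasi-continuous versions, and $\Gamma$ extends to them with the same rules. For all this see \cite[Sections 4 and 5]{Kuw}. We denote by $\gamma(f)$ the density of the absolutely continuous part of $\Gamma(f)$ with respect to $m$. Operators and forms are extended to complex functions linearly and bilinearly.

\begin{lemma}[High frequency limit]\label{oscillation}
For $\phi\in D_b(Q)$ we have, strongly on $L^2(X,m)$,
\[
e^{-i\lambda\phi}(1+\lambda^{-2}L)^{-1}e^{i\lambda\phi}\lra(1+\gamma(\phi))^{-1},\qquad\lambda\to\infty.
\]
\end{lemma}
\begin{proof}
For $\beta\geq1$ let $R_\lambda(\beta)=e^{-i\lambda\phi}(\beta+\lambda^{-2}L)^{-1}e^{i\lambda\phi}$. Fix $f\in L^2\cap L^\infty$ and put $g_\lambda=R_\lambda(\beta)f$ and $h_\lambda=e^{i\lambda\phi}g_\lambda$. These functions are bounded in $L^2$ and $L^\infty$, uniformly in $\lambda$. The form norm of $h_\lambda$ is $O(\lambda)$, and hence so is that of $g_\lambda$. In particular, $g_\lambda/\lambda\to0$ weakly in $D(Q)$. For $u\in\Core$ the resolvent equation reads
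\[
\beta\int g_\lambda u\,dm+\lambda^{-2}Q(h_\lambda,e^{-i\lambda\phi}u)=\int fu\,dm.
\]
The $Q^{(b)}$-energy of $e^{-i\lambda\phi}u$ is at most
\[
2Q(u)+2\norm u_\infty^2\int\min\{\lambda^2(\phi(x)-\phi(x'))^2,4\}\,dJ(x,x')=o(\lambda^2).
\]
So $Q^{(b)}(h_\lambda,e^{-i\lambda\phi}u)=o(\lambda^2)$ by the Cauchy-Schwarz inequality. The strongly local part of $Q(h_\lambda,e^{-i\lambda\phi}u)$ equals
\[
\lambda^2\int g_\lambda u\,d\Gamma(\phi)+i\lambda\int g_\lambda\,d\Gamma(\phi,u)-i\lambda\int u\,d\Gamma(g_\lambda,\phi)+\Gamma(g_\lambda,u)(X).
\]
The second and fourth terms are $O(\lambda)$. The third is $o(\lambda^2)$ by the weak convergence of $g_\lambda/\lambda$.

The family $(g_\lambda)$ is bounded in $L^2(m+\Gamma(\phi))$. By the above, each of its weak limit points $g$ satisfies $g\cdot(\beta m+\Gamma(\phi))=fm$ as Radon measures. Hence $g=f/(\beta+\gamma(\phi))$ $m$-a.e. Thus $R_\lambda(\beta)\to R(\beta):=(\beta+\gamma(\phi))^{-1}$ weakly.

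By the resolvent identity, $R_\lambda(1)R_\lambda(\beta)\to R(1)R(\beta)$ weakly for $\beta>1$. Since $\norm{R_\lambda(\beta)-R_\lambda(1)}\leq\beta-1$, also $R_\lambda(1)^2\to R(1)^2$ weakly. The operators are self-adjoint, so the convergence of $R_\lambda(1)$ is strong.
\end{proof}

\begin{theorem}[Transformation of energy densities]\label{densities}
Let $Q_1,Q_2$ be quasi-regular Dirichlet forms and $U$ an intertwining almost order isomorphism. For all $\phi\in D(Q_1)^\bullet_\loc$ and $\psi\in D(Q_2)^\bullet_\loc$,
\[
\gamma_2(\psi)=\gamma_1(\phi)\circ\tau\qquad\text{a.e.\ on }\{\psi=\phi\circ\tau\}.
\]
\end{theorem}
\begin{proof}
By localization we may assume $\phi\in D_b(Q_1)$ and $\psi\in D_b(Q_2)$. Put $r_1=(1+\gamma_1(\phi))^{-1}$ and $r_2=(1+\gamma_2(\psi))^{-1}$. As $U$ intertwines the resolvents, Lemma \ref{oscillation} for $\phi$ and for $-\psi$ gives
\[
\int U(e^{i\lambda\phi}r_1f)\,e^{-i\lambda\psi}g\,dm_2-\int U(e^{i\lambda\phi}f)\,e^{-i\lambda\psi}r_2g\,dm_2\lra0
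\]
for all square integrable $f$ and $g$. Fix strictly positive such functions with $f\leq w_1$ and $gw_2\in L^1$. By Proposition \ref{kernel}(b), the left side is $\int e^{i\lambda(\phi(x)-\psi(y))}\,d\mu(x,y)$ for the finite signed measure
\[
d\mu(x,y)=(r_1(x)-r_2(y))\frac{f(x)}{w_1(x)}g(y)w_2(y)\,dK_y(x)\,dm_2(y).
\]
As in Wiener's lemma on the atoms of a measure, we average over $\lambda\in[0,\Lambda]$ and let $\Lambda\to\infty$. This gives $\mu(Z)=0$ for $Z=\{(x,y)\mid\phi(x)=\psi(y)\}$.

The same argument with $\1_Ef$ and $\1_Fg$ gives $\mu(Z\cap(E\times F))=0$ for all Borel sets $E,F$. So $\mu$ vanishes on all Borel subsets of $Z$. Restricting it to the graph of $\tau$, we find $(r_1\circ\tau-r_2)a=0$ a.e.\ on $\{\psi=\phi\circ\tau\}$. Since $a\neq0$, the theorem follows.
\end{proof}

\section{Local Dirichlet forms}\label{sec-local}

In this section the forms are \emph{local}, that is, their jump measures vanish. Killing is allowed. We show that Theorem \ref{densities} then always applies to $\psi=\phi\circ\tau$, and deduce that $\tau$ is an isometry (Theorem \ref{isometry}).

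\medskip

The difficulty is that the error in \eqref{eq:approx} has no regularity. We get around this by the classical device of slicing a function along its level sets. On each slice the error is removed by truncation. In the next lemma we only use that preimages under $\tau$ of polar, null and quasi-open sets are again of this type. So it applies to $\sigma$ as well.

\begin{lemma}[Slicing]\label{slicing}
Let $Q_1,Q_2$ be local. Let $V$ map $\{f\in D(Q_1)\mid\abs f\leq w_1\}$ into $D(Q_2)$. Suppose that there are a function $b$ and constants $c$ and $0\leq\rho<\beta\leq\abs b$ such that, for all $f$ in this set,
\begin{equation}\label{eq:V}
Q_2(Vf)\leq c(1+\norm f_{Q_1}^2)\qquad\text{and}\qquad\Bigl|\frac{Vf}{w_2}-b\cdot\frac f{w_1}\circ\tau\Bigr|\leq\rho\quad\text{q.e.}
\end{equation}
Then there is a constant $C$ such that all $\phi\in D(Q_1)^\bullet_\loc$ satisfy $\phi\circ\tau\in D(Q_2)^\bullet_\loc$ and
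\begin{equation}\label{eq:energy}
\tau_\#\bigl(w_2^2\,\Gamma_2(\phi\circ\tau)\bigr)\leq Cw_1^2\,\Gamma_1(\phi).
\end{equation}
\end{lemma}
\begin{proof}
Fix $\vartheta<1$ with $\eta:=\vartheta\beta-\rho>0$. Let $u\in D_b(Q_1)$ with $0\leq u\leq w_1$, and put $G=\tau^{-1}(\{u>\vartheta w_1\})$. By \eqref{eq:V}, $Vu$ is nonzero and has the sign of $b$ q.e.\ on $G$. So $G$ is, up to a polar set, the union of the quasi-open sets $G_\pm=G\cap\{\pm Vu>0\}$. We treat $G_+$; for $G_-$ replace $V$ by $-V$. Let $v\in D_b(Q_2)$ with $0\leq v\leq\eta w_2\1_{G_+}$ q.e.

First let $\phi\in D_b(Q_1)$ with $\abs\phi<M$, and put $\psi=\phi\circ\tau$. Let $\epsilon=M/n$. For $-n\leq j<n$ choose a smooth nondecreasing function $F_j$ with $F_j=-1$ on $(-\infty,j\epsilon]$, $F_j=1$ on $[(j+1)\epsilon,\infty)$ and $F_j'\leq3/\epsilon$. Define
\[
f_j=uF_j(\phi),\qquad g_j=(Vf_j\wedge v)\vee(-v),\qquad\psi_n=\frac\epsilon2\sum_jg_j.
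\]
At each point at most one $F_j'$ is nonzero. So the product and chain rules give
\[
\epsilon^2\sum_j\norm{f_j}_{Q_1}^2\leq18\int u^2\,d\Gamma_1(\phi)+O(\epsilon).
\]
By \eqref{eq:V} and the choice of $v$, we have $g_j=v$ q.e.\ on $\{\psi\geq(j+1)\epsilon\}$ and $g_j=-v$ q.e.\ on $\{\psi\leq j\epsilon\}$. Therefore $\abs{\psi_n}\leq Mv$ and $\abs{\psi_n-v\psi}\leq\epsilon v$. Moreover, for $\abs l<n$,
\[
\psi_n=l\epsilon v+\frac\epsilon2(g_{l-1}+g_l)\qquad\text{q.e.\ on }\{\abs{\psi-l\epsilon}<\epsilon\}.
\]
These sets are quasi-open and cover $X_2$ with multiplicity at most two. As $Q_2$ has no jump part, we obtain
\[
Q_2(\psi_n)\leq4M^2Q_2(v)+2\epsilon^2\sum_jQ_2(g_j).
\]
Now use $Q_2(g_j)\leq Q_2(Vf_j)+2Q_2(v)$ and let $n\to\infty$. By lower semicontinuity, $v\psi\in D(Q_2)$ and
\begin{equation}\label{eq:vpsi}
Q_2(v\psi)\leq4M^2Q_2(v)+36c\int u^2\,d\Gamma_1(\phi).
\end{equation}

Varying $u$ and the sign, we obtain from Lemma \ref{approx} a sequence $v_1,v_2,\dots$ of such functions $v$ whose positivity sets cover $X_2$ up to a polar set. Let $p_k=v_1+\dots+v_k$. The quasi-open sets $\{p_k>1/k\}$ form a nest that does not depend on $\phi$. On the $k$-th of them, $\psi$ agrees with $p_k\psi/(p_k\vee k^{-1})\in D(Q_2)$. Hence $\psi\in D(Q_2)^\bullet_\loc$.

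From \eqref{eq:vpsi} and the product rule we get
\[
\int v^2\,d\Gamma_2(\psi)\leq10M^2Q_2(v)+72c\int u^2\,d\Gamma_1(\phi).
\]
Apply this to $\lambda^{-1}\sin(\lambda\phi)$ and $\lambda^{-1}(\cos(\lambda\phi)-1)$ with $M=3/\lambda$. Adding the two inequalities and letting $\lambda\to\infty$, we see that the term $10M^2Q_2(v)$ can be dropped. Now let $v\nearrow\eta w_2\1_{G_\pm}$, and then $u\nearrow w_1\1_O$ for a quasi-open set $O\subset X_1$. It follows that the two measures in \eqref{eq:energy} satisfy the inequality when evaluated at $O$, with $C=144c/\eta^2$. Outer regularity on the sets $\{w_1<k\}$ extends this to all Borel sets.

A general $\phi\in D(Q_1)^\bullet_\loc$ agrees with functions $\phi_k\in D_b(Q_1)$ on the members of a nest of quasi-open sets $O_k$. The claim follows by applying the above to $\phi_k$ on the nest $\tau^{-1}(O_k)\cap\{p_k>1/k\}$.
\end{proof}

\begin{theorem}[Transformation of local spaces]\label{local}
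Let $Q_1,Q_2$ be local quasi-regular Dirichlet forms and $U$ an almost order isomorphism. Then $\phi\mapsto\phi\circ\tau$ is a bijection from $D(Q_1)^\bullet_\loc$ onto $D(Q_2)^\bullet_\loc$, and for some $C>0$ and all $\phi$,
\[
C^{-1}w_1^2\,\Gamma_1(\phi)\leq\tau_\#\bigl(w_2^2\,\Gamma_2(\phi\circ\tau)\bigr)\leq Cw_1^2\,\Gamma_1(\phi).
\]
If $U$ is intertwining, then $\gamma_2(\phi\circ\tau)=\gamma_1(\phi)\circ\tau$ a.e., and
\begin{equation}\label{eq:lip}
\Gamma_1(\phi)\leq m_1\quad\Longleftrightarrow\quad\Gamma_2(\phi\circ\tau)\leq m_2.
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:approx}, Lemma \ref{slicing} applies to $\tau$ with $V=U$, $\beta=\alpha$ and $\rho=1-\alpha$. For the first assertion we have to show that it also applies to $\sigma$. In case (A) we take $V=U^{-1}$, $\beta=1$ and $\rho=\kappa-1$.

In case (B) the atom of $K'_x$ need not dominate the total variation, so we construct another operator. Let $T\colon\B_1\lra\B_2$ be given by $T\phi=\phi\circ\tau$. Let $\A_i$ be the space of quasi-continuous $\phi\in\B_i$ with $w_i\phi\in D(Q_i)$, normed by $\sup\abs\phi+\norm{w_i\phi}_{Q_i}$. By Proposition \ref{kernel}, $K$ and $K'$ are bounded between $\A_1$ and $\A_2$.

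We claim that $T\colon\A_1\lra\A_2$ is bounded as well. Let $\phi$ lie in the unit ball of $\A_1$. Writing $\phi=(w_1\phi)/w_1$ on the sets $\{1/k<w_1<k\}$, we see that $\phi\in D(Q_1)^\bullet_\loc$. The product rule gives $\int w_1^2\,d\Gamma_1(\phi)\leq2+2Q_1(w_1)$. By Lemma \ref{slicing}, $\psi=T\phi$ belongs to $D(Q_2)^\bullet_\loc$, and $\int w_2^2\,d\Gamma_2(\psi)$ is bounded independently of $\phi$. Apply Lemma \ref{nests}(c) to $w_2$ and a nest on whose members $\psi$ agrees with elements of $D(Q_2)$ of modulus at most $1$. The resulting functions $f_j$ satisfy $f_j\psi\in D(Q_2)$ and
\[
Q_2(f_j\psi)\leq2Q_2(f_j)+2\int w_2^2\,d\Gamma_2(\psi).
\]
Letting $j\to\infty$ proves the claim.

The operator $A=T^{-1}K$ on $\B_1$ is given by a Markov kernel with mass at least $\alpha$ on the diagonal. Thus $\norm{A-\alpha}\leq1-\alpha<\alpha$. So the spectra of $A$ and of $A^{-1}=K'T$ lie in the open right half-plane. For small $\delta>0$ the operator $1-\delta K'T$ then has spectral radius less than $1$. Consequently,
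\[
T^{-1}=AK'=\delta\sum_{n=0}^\infty(1-\delta K'T)^nK',
\]
with convergence in the operator norm from $\B_2$ to $\B_1$. Let $W$ be a partial sum with $\norm{W-T^{-1}}\leq1/2$. It is bounded from $\A_2$ to $\A_1$. Therefore Lemma \ref{slicing} applies to $\sigma$ with $Vg=w_1W(g/w_2)$, $b=\beta=1$ and $\rho=1/2$.

The formula for the densities now follows from Theorem \ref{densities}. As $\tau$ and $\sigma$ preserve null sets, the two-sided estimate shows that $\Gamma_1(\phi)\ll m_1$ if and only if $\Gamma_2(\phi\circ\tau)\ll m_2$. Together these facts give \eqref{eq:lip}.
\end{proof}

Now let $Q$ be regular and strongly local, so that $Q^{(b)}=0$. Its intrinsic metric $d_Q(x,x')$ is the supremum of $\abs{f(x)-f(x')}$ over all continuous $f$ that lie locally in $D(Q)$ and satisfy $\Gamma(f)\leq m$. The form has the \emph{Sobolev-to-Lipschitz property} if every $f\in D(Q)$ with $\Gamma(f)\leq m$ has a $1$-Lipschitz version. Suppose that this holds and that $d_Q$ induces the topology of $X$. Put
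\[
\Lambda(Q)=\{f\in D(Q)^\bullet_\loc\cap L^\infty\mid\Gamma(f)\leq m\}.
\]
By \cite[Lemmas 5.5 and 5.6]{LSW}, every $f\in\Lambda(Q)$ has a continuous version, and with these versions
\begin{equation}\label{eq:metric}
d_Q(x,x')=\sup_{f\in\Lambda(Q)}\abs{f(x)-f(x')}.
\end{equation}

\begin{theorem}[The transformation is an isometry]\label{isometry}
Let $Q_1,Q_2$ be strongly local regular Dirichlet forms with the Sobolev-to-Lipschitz property whose intrinsic metrics induce the given topologies. Let $U$ be an intertwining almost order isomorphism. Then $\tau$ agrees q.e.\ with an isometry from the completion of $(X_2,d_{Q_2})$ onto the completion of $(X_1,d_{Q_1})$.
\end{theorem}
\begin{proof}
Since $X_1\times X_1$ is second countable, there is a sequence $(f_n)$ in $\Lambda(Q_1)$ that gives the supremum in \eqref{eq:metric} for all pairs of points. By \eqref{eq:lip} we have $f_n\circ\tau\in\Lambda(Q_2)$. This function agrees q.e.\ with its continuous version by (Q2). Hence $d_{Q_1}(\tau y,\tau y')\leq d_{Q_2}(y,y')$ for all $y,y'$ outside a polar set. The same holds for $\sigma$. So $\tau$ is an isometry between the complements of two polar sets. These complements are dense, because the measures have full support.
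\end{proof}

\begin{remark}
As explained in \cite[Section 5]{LSW}, these assumptions cover $\mathrm{RCD}(K,N)$-spaces, complete weighted Riemannian manifolds and complete quantum graphs. Theorems \ref{main} and \ref{densities} allow jumps. We do not know whether the local spaces still correspond to each other when jumps are present.
\end{remark}

\section{Optimality of the constants}\label{sec-optimal}

In this section we show that the constants in (A) and (B) cannot be increased (Theorem \ref{optimal}). Two further examples clarify the scope of the conditions.

\medskip

Consider a connected finite metric graph, possibly with some leaves removed. It carries the form $\int\abs{f'}^2$ on the continuous functions that are $H^1$ on the edges and vanish at the removed leaves. This form is irreducible and satisfies the assumptions of Theorem \ref{isometry}, and its intrinsic metric is the path metric. Convergence in form norm is uniform. Hence every compact set lies in some member of any given nest.

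\begin{theorem}[Optimality]\label{optimal}
In each of the following cases there are two such graphs that are not quasi-homeomorphic, whose completions are not isometric, and whose semigroups are intertwined by an operator $U$ of the stated kind.
\begin{itemize}
\item[(a)] $U$ is unitary and satisfies \eqref{eq:dist} with constant gauges and $\kappa=2$.
\item[(b)] $U$ is invertible and positivity preserving, $1\in D(Q_1)$, $U1=1$ and $\norm{U^{-1}}_{\infty\to\infty}\leq\kappa$. Here $\kappa>3$ can be prescribed arbitrarily.
\end{itemize}
\end{theorem}

Part (a) uses the transplantation of \cite{BSS,LPP}. In part (b) we slowly rotate three sheets into each other, in the spirit of Cohen's example for spaces of continuous functions \cite{Coh}. The rotation is compatible with the Laplacians because the sheets are connected so that the rotated modes cannot propagate. This effect is known as Aharonov-Bohm caging \cite{VMD}.

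\begin{proof}
(a) Let $Y$ be a star with three unit edges and leaves $p,q,r$. We describe functions on both graphs as pairs in $H^1(Y)^2$, with
\begin{align*}
D(Q_1)&=\{(f_1,f_2)\mid f_1(p)=f_2(p),\ f_2(q)=f_2(r)=0\},\\
D(Q_2)&=\{(g_1,g_2)\mid g_2(p)=0,\ g_1(q)=g_2(q),\ g_1(r)=g_2(r)\}.
\end{align*}
The unitary operator $U(f_1,f_2)=2^{-1/2}(f_1+f_2,f_1-f_2)$ maps $D(Q_1)$ onto $D(Q_2)$ and preserves the energy. So it is intertwining. Both $U$ and $U^{-1}$ have norm $\sqrt2$ on $L^\infty$. The graph $X_1$ is a tree, while $X_2$ contains a circle. A quasi-homeomorphism, or an isometry of the completions, would embed this circle into a tree.

(b) \emph{The graphs.} Fix a large $N$, and let $k\in\{0,1\}$. Take vertices $(j,p)$ with $0\leq j\leq N$ and $p\in\IZ_3$, and identify $(N,p)$ with $(0,p+k)$. For $j<N$ and $p,q\in\IZ_3$, join $(j,p)$ to $(j+1,q)$ by a unit edge $e_{j,p,q}$. Finally, identify the midpoints of $e_{j,p,p+1}$ and $e_{j,p,p+2}$. Call the result $X_1$ if $k=0$ and $X_2$ if $k=1$.

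The original vertices have degree $6$ and the identified midpoints have degree $4$. The arcs that join two points of degree $6$ without meeting another branch point are the edges $e_{j,p,p}$. They form three circles in $X_1$ and one circle in $X_2$. So these compact graphs are not homeomorphic. Therefore they are neither isometric nor quasi-homeomorphic.

A function on either graph is a family of maps $F_j\colon[0,1]\lra H=\IR^{\IZ_3\times\IZ_3}$. It lies in the form domain if and only if the $F_j$ are $H^1$ and there are $v_0,\dots,v_N\in\IR^{\IZ_3}$ with
\begin{gather}
F_j(0)(p,q)=v_j(p),\qquad F_j(1)(p,q)=v_{j+1}(q),\qquad v_N(p)=v_0(p+k),\label{eq:ends}\\
F_j(\tfrac12)(p,p+1)=F_j(\tfrac12)(p,p+2).\label{eq:mid}
\end{gather}

\emph{The operator.} On $H$ let $P$ be the shift $PF(p,q)=F(p+1,q+1)$, let $E$ be the mean over $q$, and let $M$ be the mean over $(p,q)$. These operators commute. Put
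\[
\Pi=\frac13\sum_{l=0}^2P^l,\qquad R(\theta)=\frac23\sum_{l=0}^2\cos\Bigl(\theta-\frac{2\pi l}3\Bigr)P^l.
\]
Then $R(\theta)$ vanishes on the range of $\Pi$ and is a rotation by $\theta$ on its kernel. In particular, $R(\theta)^*=R(-\theta)$ and $R(\theta+2\pi/3)=PR(\theta)$. With $\theta_j=2\pi j/(3N)$ and a small $\epsilon>0$, define $(UF)_j=U_jF_j$, where
\[
U_j=(1-\epsilon)\Bigl(\Pi+\tfrac12R(\theta_j)E+\tfrac12R(\theta_{j+1})(1-E)\Bigr)+\epsilon M.
\]

\emph{Intertwining.} The operators $P$, $E$ and $M$ preserve condition \eqref{eq:mid}, hence so do $U_j$ and $U_j^*$. Let $A(\theta)=\Pi+\frac{1-\epsilon}2R(\theta)$, regarded as an operator on $\IR^{\IZ_3}$. On functions of $p$ alone, $U_j$ acts as $A(\theta_j)$. On functions of $q$ alone it acts as $A(\theta_{j+1})$, because $E$ maps them to constants. Since $A(\theta_N)=PA(0)$, the operator $U$ turns \eqref{eq:ends} with $k=0$ into \eqref{eq:ends} with $k=1$.

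The adjoint $U^*$ has the same form with the angles $-\theta_j$, and it turns $k=1$ into $k=0$. Thus $UD(Q_1)\subset D(Q_2)$ and $U^*D(Q_2)\subset D(Q_1)$. As the matrices $U_j$ are constant along the edges, $Q_2(Uf,g)=Q_1(f,U^*g)$. It follows that $L_2Uf=UL_1f$ for $f\in D(L_1)$, so $U$ intertwines the semigroups.

\emph{The estimates.} Clearly $U1=1$. The matrix
\[
\Pi+\tfrac12R(\theta)=\frac13\sum_l\bigl(1+\cos(\theta-2\pi l/3)\bigr)P^l
\]
has nonnegative entries. The bracket in the definition of $U_j$ differs from it, at $\theta=\theta_j$, by $O(1/N)$ uniformly in $j$. All entries of $M$ equal $1/9$. So $U$ preserves positivity for $\epsilon=c/N$, where $c$ is a large absolute constant. For large $N$ the matrices $U_j$ are then invertible, and
\[
U_j^{-1}=\Pi+2R(-\theta_j)+O(1/N)=\frac13\sum_l\bigl(1+4\cos(\theta_j+2\pi l/3)\bigr)P^l+O(1/N).
\]
The three coefficients of the $P^l$ lie in $[-1,5/3]$ and add up to $1$. If at most one of them is negative, their moduli add up to at most $3$. If two are negative, the moduli add up to at most $7/3$. Hence $\norm{U^{-1}}_{\infty\to\infty}\leq3+O(1/N)$.
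\end{proof}

\begin{remark}
In case (A) the conclusions already fail at $\kappa=2$. In case (B) we leave the single value $\kappa=3$ undecided.
\end{remark}

\begin{example}[Closeness in $L^2$ is not enough]\label{ex-L2}
For $0<r\leq1/2$ equip $\IN_0$ with the measure $m_r(\{n\})=(1-r)r^n$, and let $B_n=\{n,n+1,\dots\}$. The functions
\[
h_0=1,\qquad h_n=\Bigl(\frac{1-r}{r^n}\Bigr)^{1/2}\Bigl(\1_{B_n}-\frac r{1-r}\1_{\{n-1\}}\Bigr),\quad n\geq1,
\]
form an orthonormal basis. For $\lambda>1$, the closed form $\sum_{n\geq1}\lambda^n\langle f,h_n\rangle^2$ is a sum of positive multiples of the variances of $f$ on the sets $B_n$. So it is an irreducible Dirichlet form. The eventually constant functions are a core.

Fix a small $q>0$ and put $\lambda=1/(2q)$. Let $Q_1$ and $Q_2$ be the forms for $r=q$ and $r=4q$. We have $Q_1(\1_{B_n})\leq q^{2n}\sum_{j\leq n}(\lambda/q)^j\leq2^{1-n}$. Hence $Q_1$ is regular on the discrete space $X_1=\IN_0$. For $r=4q$ we have $\sum_n\lambda^{-n}\norm{h_n}_\infty^2\leq\sum_n2^{-n}$. Hence the form norm of $Q_2$ dominates the supremum norm, and $Q_2$ is regular on the compact space $X_2=\IN_0\cup\{\infty\}$. Every nest in $X_2$ is eventually the whole space, so $X_1$ and $X_2$ are not quasi-homeomorphic.

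The unitary operator $U$ that matches the two bases is intertwining. Identify both $L^2$-spaces with $\ell^2$ by means of the normalized indicators of points. The matrix with columns $h_n$ differs from the identity by a matrix with absolute row and column sums $O(\sqrt r)$. So the same is true of $U$, with $O(\sqrt q)$. Thus $U$ is arbitrarily close to a unitary order isomorphism in operator norm. It also satisfies \eqref{eq:dist} with $\kappa=1+O(\sqrt q)$ for suitable multiples of the weights $n\mapsto m_r(\{n\})^{-1/2}$. So the quasi-continuity of the gauges cannot be dropped.
\end{example}

\begin{example}[The hypothesis is strictly weaker]\label{ex-interval}
Let $0<\epsilon<1/6$ and $\theta(x)=1+\epsilon x$ on $[0,1]$. Put $m_1=dx$, $m_2=\theta^{-2}dx$ and $Q_i(f)=\int\abs{f'}^2\,dm_i$ on $H^1(0,1)$. Consider the transformation of Gelfand-Levitan type
\[
Uf(x)=\theta(x)f(x)-\epsilon\int_0^xf(t)\,dt.
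\]
We have $(Uf)'=\theta f'$. So if $f\in H^2$ satisfies Neumann conditions, then $Uf$ does too, and $\theta^2(\theta^{-2}(Uf)')'=\theta f''-\epsilon f'=U(f'')$. Hence $U$ is intertwining. Since $\norm{U-1}\leq2\epsilon$ on $L^2(dx)$ and on $L^\infty$, it is invertible and satisfies (A) with $\kappa=(1+2\epsilon)/(1-2\epsilon)$.

However, no order isomorphism intertwines these two semigroups. Both forms are irreducible and recurrent. By \cite[Corollary 2.9 and Theorem 5.8]{LSW}, an order isomorphism would therefore yield an isometry of $[0,1]$ that carries $m_2$ to a multiple of $m_1$, and there is no such isometry.
\end{example}

\end{document}
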